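\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Conjecture,sibling=theorem]{conjecture}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ex}{ex}
\let\le\leqslant
\let\ge\geqslant

\title{Optimal List Recoloring of Cographs and Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ give at least $d(v)+2$ colors to each vertex $v$ of a graph $G$. Cambie, Cames van Batenburg and Cranston conjectured that any two proper $L$-colorings are joined by at most $n(G)+\mu(G)$ single-vertex recolorings, where $n(G)$ is the order and $\mu(G)$ the matching number of $G$. De Meyer proved this for subcubic graphs and for complete multipartite graphs, and Cames van Batenburg recently found bipartite counter-examples.

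We prove the bound $n(G)+\mu(G)$ for all cographs, a class that contains the complete multipartite graphs. We also determine the bound that replaces it for bipartite graphs: when $\mu(G)\ge2$, it is $n(G)+\lfloor 3\mu(G)/2\rfloor-1$, and it is attained for every such matching number.
\end{abstract}

\section{Introduction}

In a reconfiguration problem, one solution has to be turned into another by small changes, without ever leaving the set of solutions. We study how many changes are needed when the solutions are proper colorings. Given a list $L(v)$ of colors for each vertex $v$ of a graph $G$, an \emph{$L$-coloring} picks a color in each list so that adjacent vertices get different colors. The \emph{$L$-recoloring graph} $C_L(G)$ has the $L$-colorings as vertices, two of them being adjacent when they differ on a single vertex. If every list is $\{1,\dots,k\}$, we write $C_k(G)$. We use $n(G)$, $\Delta(G)$, $\mu(G)$ and $\tau(G)$ for the order, maximum degree, matching number and vertex cover number of $G$.

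With lists of size $d(v)+1$ the recoloring graph can be disconnected, as cliques show. With one more color, Cambie, Cames van Batenburg and Cranston~\cite{CCC} proved that its diameter is at most $n(G)+2\mu(G)$. They observed that every graph has such lists for which the diameter is $n(G)+\mu(G)$, and proposed that this is the worst case.

\begin{conjecture}[Cambie et al.~\cite{CCC}]\label{conj}
If $|L(v)|\ge d(v)+2$ for every vertex $v$ of $G$, then $\diam(C_L(G))\le n(G)+\mu(G)$.
\end{conjecture}

They verified it for trees, cacti and complete bipartite graphs, and for lists of size $2d(v)+1$. De Meyer~\cite{DM} proved it for subcubic graphs and for complete multipartite graphs. Cames van Batenburg~\cite{CvB2} extended the subcubic case to all graphs with lists of size $\max\{d(v)+2,2d(v)-1\}$. However, he also showed that Conjecture~\ref{conj} is false. There are bipartite graphs with $\diam(C_{\Delta(G)+2}(G))\ge n(G)+\frac32\mu(G)-2$ and $\mu(G)$ arbitrarily large~\cite{CvB1}, and there are counter-examples of every maximum degree at least $4$~\cite{CvB2}.

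So the subcubic theorem of~\cite{DM} does not extend to larger degrees, and two questions remain. For which other classes is Conjecture~\ref{conj} true, and what is the right bound where it fails? We prove it for cographs, and we answer the second question for bipartite graphs.

\smallskip
\noindent
\textbf{Cographs.} A \emph{cograph} is a graph with no induced path $P_4$ on four vertices. Equivalently, it is built from single vertices by disjoint unions and joins. Complete multipartite graphs are obtained by one round of unions followed by one join. We allow these operations to be nested to any depth.

\begin{restatable}{theorem}{cographs}\label{thm:co}
Let $G$ be a cograph. If $|L(v)|\ge d(v)+2$ for every vertex $v$, then $\diam(C_L(G))\le n(G)+\mu(G)$.
\end{restatable}

As in~\cite{DM}, we study the conflicts over each color in a minimal counter-example. In a cograph they form complete bipartite graphs, and the difficulty comes from those that are single edges. We overcome it by finding two non-adjacent vertices for which one recoloring step frees the same color.

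\smallskip
\noindent
\textbf{Bipartite graphs.} Cames van Batenburg~\cite{CvB1} proved the bound $n(G)+\frac32\mu(G)$ for bipartite graphs in which all vertices of one part have degree at most $2$. For arbitrary bipartite graphs, the results of~\cite{CCC,CvB1} leave the optimal coefficient of $\mu(G)$ between $\frac32$ and $2$. We remove the degree condition and also determine the additive term.

\begin{restatable}{theorem}{bipartite}\label{thm:bip}
Let $G$ be a triangle-free graph with $\tau(G)\ge2$. If $|L(v)|\ge d(v)+2$ for every vertex $v$, then $\diam(C_L(G))\le n(G)+\lfloor 3\tau(G)/2\rfloor-1$. In particular, if $G$ is bipartite and $\mu(G)\ge 2$, then
\[
\diam(C_L(G))\le n(G)+\left\lfloor \frac{3\mu(G)}2\right\rfloor-1 .
\]
For every $t\ge2$, equality holds for some bipartite graph $G$ with $\mu(G)=t$ and some such $L$.
\end{restatable}

In the proof, a double counting argument forces the conflicts of a minimal counter-example to behave like those of the examples in~\cite{CvB1}. We then remove two or four vertices of a vertex cover at once. The equality cases are the graphs of~\cite{CvB1} with shorter lists.

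\smallskip

For $k$-colorings of cographs we also prove the matching lower bound, which extends the exact formula for complete multipartite graphs stated in~\cite{DM}.

\begin{corollary}\label{cor:co}
Let $G$ be a cograph. If $k\ge\Delta(G)+2$, then $\diam(C_k(G))=n(G)+\mu(G)$.
\end{corollary}

In the language of~\cite{CvB2}, where classes defined by forbidden induced subgraphs are raised as an open problem, the cographs of maximum degree $\Delta\ge1$ have stability threshold $\Delta+2$.

We do not settle the case of arbitrary graphs. It is natural to ask whether $n(G)+\frac32\mu(G)$ is always an upper bound. Our proof of Theorem~\ref{thm:bip} needs the absence of triangles, and it reaches $\mu(G)$ only through K\H{o}nig's theorem.

\smallskip
\noindent
\textbf{Organization of the paper.} Section~\ref{sec:prelim} introduces the operations used in both proofs. Section~\ref{sec:co} contains the proofs of Theorem~\ref{thm:co} and Corollary~\ref{cor:co}, and Section~\ref{sec:bip} that of Theorem~\ref{thm:bip}.

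\section{Preliminaries}\label{sec:prelim}

\noindent
\textit{Graphs.} We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. A set is \emph{complete} to another if all edges between them are present. We use two classical facts. A bipartite graph satisfies $\tau=\mu$ (K\H{o}nig). If a cograph has at least two vertices, then it or its complement is disconnected~\cite{Sei}.

\medskip
\noindent
\textit{Colorings.} An \emph{instance} $I=(G,L,\alpha,\beta)$ consists of a graph, lists with $|L(v)|\ge d(v)+2$, and two $L$-colorings. Its \emph{excess} is $\ex(I)=\dist(\alpha,\beta)-n(G)$, where the distance is taken in $C_L(G)$.

Each vertex $v$ has two \emph{slots}: an $\alpha$-slot of color $\alpha(v)$ and a $\beta$-slot of color $\beta(v)$. It \emph{sees} the $2d(v)$ slots of its neighbors, and their colors. Two slots are \emph{in conflict} if they have the same color and belong to adjacent vertices. One of them is then an $\alpha$-slot and the other a $\beta$-slot, and we also say that the two vertices are in conflict. The \emph{degree} of a slot is the number of slots in conflict with it. Note that if $\alpha(v)=\beta(v)$, then both slots of $v$ have degree $0$.

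A color of $L(v)$ is \emph{free} for $v$ if $v$ does not see it. A slot is \emph{critical} for $v$ if its color is in $L(v)$ and it is the only slot of this color that $v$ sees.

\medskip
\noindent
\textit{Reductions.} Following~\cite{CCC,DM}, we modify both colorings and delete the vertices on which they agree. We use two operations, each of which produces a new instance.
\begin{itemize}
\item To \emph{push} a slot of $v$ is to give it another color of $L(v)$ while keeping the corresponding coloring proper. Every slot can be pushed, since at most $d(v)+1$ colors are forbidden.
\item If a slot of $v$ has color $c$ and degree $0$, we may \emph{settle $v$ on $c$}. We give $v$ the color $c$ in the other coloring too, delete $v$, and delete $c$ from the lists of its neighbors.
\end{itemize}
Settling creates no conflict. A vertex can be settled on any of its free colors after at most one push, and pushing a slot that is critical for $v$ makes its old color free for $v$.

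A \emph{reduction} is a sequence of these operations, and its \emph{cost} is the number of pushes. Suppose that a reduction of cost $\kappa$ settles a set $S$ and turns $I$ into $I'$. A recoloring sequence for $I'$ \emph{extends} to one for $I$: make the changes that the reduction made to $\alpha$, follow the sequence for $I'$, and undo the changes made to $\beta$ in reverse order. This adds at most $\kappa+|S|$ steps, so
\begin{equation}\label{eq:red}
\ex(I)\le \kappa+\ex(I').
\end{equation}

\section{Cographs}\label{sec:co}

\cographs*

Call a recoloring sequence \emph{non-returning} if no step gives a vertex its initial color back. We prove that every instance on a cograph has a non-returning sequence from $\alpha$ to $\beta$ of length at most $n(G)+\mu(G)$. The additional property is used in Lemma~\ref{lem:swap}.

Let $(G,L,\alpha,\beta)$ be a counter-example to this statement with the fewest vertices. The graph $G$ is connected, since components can be recolored one after the other. No slot has degree $0$, as otherwise we could settle its vertex and use minimality. In particular, $n(G)\ge2$ and $\alpha(v)\ne\beta(v)$ for all $v$.

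A reduction is \emph{clean} if it makes at most one push at each vertex, and every pushed vertex is either settled or loses from its list the color it was pushed from.

\begin{lemma}\label{lem:clean}
A clean reduction that settles a non-empty set $S$ costs more than $\mu(G)-\mu(G-S)$.
\end{lemma}

\begin{proof}
Otherwise, extend the sequence given by minimality for $G-S$. The result has length at most $n(G)+\mu(G)$, so it suffices to check that it is non-returning. A settled vertex $v$ is recolored at most twice and ends with $\beta(v)\ne\alpha(v)$. If $v$ is not settled and its $\alpha$-slot was pushed, then $\alpha(v)$ is no longer in its list. If instead its $\beta$-slot was pushed, then the only added step at $v$ is its last one, and it gives the color $\beta(v)$. No step is added at any other vertex.
\end{proof}

A \emph{block} is a connected component of the graph formed by the slots and their conflicts; these are the components of the color graphs of~\cite{DM}. The \emph{$\alpha$-side} of a block is the set of vertices whose $\alpha$-slot lies in it, and its \emph{$\beta$-side} is defined likewise. The sides are disjoint non-empty independent sets, and each vertex lies in exactly two blocks.

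\begin{lemma}\label{lem:block}
The two sides of a block are complete to each other. A vertex with a neighbor in the block is complete to one of the sides. In particular, if a slot of $u$ is critical for $v$, then $\{u\}$ is one side of the block of this slot, and $v$ has no neighbor in the other side.
\end{lemma}

\begin{proof}
The sides induce a connected bipartite graph with no induced $P_4$, hence a complete bipartite graph. Let $v$ be outside the block and adjacent to a vertex $x$ of it. If $v$ had a non-neighbor $x'$ in the side of $x$ and a non-neighbor $y$ in the other side, then $vxyx'$ would be an induced path. For the last statement, $v$ sees a whole side of the block but only one of its slots.
\end{proof}

To \emph{open} a block from a side $Y$ is to push the slots of $Y$ in the block, and then to settle the other side on the color of the block. This is a clean reduction of cost $|Y|$.

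\subsection{Almost perfect matching}

\begin{lemma}\label{lem:apm}
We have $\mu(G)=\lfloor n(G)/2\rfloor$.
\end{lemma}

\begin{proof}
Suppose not. Partition $V(G)$ into non-empty sets $V_1,V_2$ that are complete to each other, with $|V_1|\ge|V_2|$. We claim that every maximum matching $M$ covers $V_2$. If $M$ misses $v\in V_2$, then it misses a second vertex $v'$, which is not adjacent to $v$ and so lies in $V_2$. Moreover $M$ covers $V_1$, so it has an edge $uu'$ inside $V_1$. Replacing $uu'$ by $uv$ and $u'v'$ enlarges $M$. This proves the claim. By Lemma~\ref{lem:clean}, no clean reduction of cost at most $1$ settles a vertex of $V_2$.

Let $v\in V_2$. It has no free color and $2|L(v)|>2d(v)$, so a slot of some vertex $u$ is critical for $v$. By Lemma~\ref{lem:block}, the block of this slot has $\{u\}$ as one side, and its other side lies in $V_2$. Opening it from $\{u\}$ gives a contradiction.
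\end{proof}

Since $\mu(G-S)\le (n(G)-|S|)/2$, Lemmas~\ref{lem:clean} and~\ref{lem:apm} give the following.
\begin{equation}\label{eq:half}
\text{No clean reduction settles a non-empty set $S$ at cost at most $|S|/2$.}
\end{equation}
By opening, if one side of a block is a single vertex, then so is the other. We call such a block \emph{thin}. All other blocks are \emph{thick}, and have at least two vertices on each side.

\subsection{Thin blocks}

We first show that the two vertices of a thin block do not simply exchange their colors.

\begin{lemma}\label{lem:swap}
If a thin block has $\beta$-side $\{x\}$ and $\alpha$-side $\{y\}$, then $\alpha(x)\ne\beta(y)$.
\end{lemma}

\begin{proof}
Suppose that $\alpha(x)=\beta(y)=c$, and let $c'=\beta(x)=\alpha(y)$. Put
\[
P=N(y)\setminus N[x],\qquad Q=N(x)\setminus N[y],\qquad R=N(x)\cap N(y).
\]
As there is no induced $P_4$, the set $P$ is complete to $Q$, and all neighbors of $P$ in $G-x-y$ lie in $P\cup Q\cup R$. As the block is thin, $c'$ appears on $P\cup Q\cup R$ in neither coloring.

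Delete $x$ and $y$, and delete $c'$ from the lists of $P\cup Q\cup R$. Also delete $c$ from the lists of $R$, and from the list of each $v\in P$ such that $c'\notin L(v)$ and $\alpha(v)\ne c$. Each vertex keeps its colors in $\alpha$ and $\beta$, and loses no more colors than neighbors. So minimality gives a non-returning sequence for $G-x-y$ of length at most $n(G)+\mu(G)-3$.

Let $\gamma$ be the first coloring of this sequence in which no vertex of $P$ has color $c$. It exists because $\beta$ has this property. No vertex of $Q$ has color $c$ in $\alpha$, and none can receive it while $c$ appears on $P$. Hence the sequence can be followed in $G$ up to $\gamma$, with $x$ colored $c$ and $y$ colored $c'$. At this point, recolor $x$ with a color absent from $N[x]$, then $y$ with $c$, and then $x$ with $c'$.

Follow the rest of the sequence, but use $c'$ in place of $c$ on $P$. A vertex $v\in P$ that receives $c$ after $\gamma$ has $\alpha(v)\ne c$, since the sequence is non-returning. Thus $c'\in L(v)$ by the choice of the lists. The colorings stay proper: $v$ is not adjacent to $x$, and a neighbor of $v$ in $G-x-y$ can have color $c'$ only in place of $c$. We reach $\beta$ by a non-returning sequence of length at most $n(G)+\mu(G)$, a contradiction.
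\end{proof}

From now on we only use~\eqref{eq:half} and Lemmas~\ref{lem:block} and~\ref{lem:swap}. These are symmetric in $\alpha$ and $\beta$, so we may exchange the two colorings.

The two vertices of a thin block are called \emph{partners}. They play the role of the cousins in~\cite{DM}, where the last statement of the next lemma is proved for complete multipartite graphs.

\begin{lemma}\label{lem:partner}
Let $X,Y$ be the sides of a block, in either order, and suppose that $j$ vertices of $X$ have their other slot in a thin block. Their partners in these thin blocks are $j$ distinct vertices outside $X\cup Y$, and they can be settled at no cost after opening the block from $Y$. Consequently, no vertex lies in two thin blocks.
\end{lemma}

\begin{proof}
Say that $X$ is the $\alpha$-side. The $j$ thin blocks are distinct and contain the $\alpha$-slots of the partners, so the partners are distinct. Let $z$ be the partner of $x\in X$. Then $z\notin X$ since $z$ is adjacent to $x$, and $z\notin Y$ by Lemma~\ref{lem:swap}. No $\beta$-slot of $Y$ can be pushed to $\alpha(z)=\beta(x)$, as $Y\subseteq N(x)$. So the $\alpha$-slot of $z$ has degree $0$ once $x$ is settled.

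If a vertex lay in two thin blocks, this would settle two vertices at cost $1$, contrary to~\eqref{eq:half}.
\end{proof}

A vertex is \emph{light} if it lies in a thin block, and \emph{heavy} otherwise. A thick block is \emph{special} if one of its sides contains at most one heavy vertex.

\begin{lemma}\label{lem:count}
For every $U\subseteq V(G)$, at most $|U|$ non-special blocks have a side contained in $U$.
\end{lemma}

\begin{proof}
The thin ones use distinct light vertices of $U$. Each thick one uses at least two heavy vertices of $U$, and a heavy vertex lies in only two blocks.
\end{proof}

\subsection{Special blocks}

It remains essentially to exclude special blocks. We begin with their sizes.

\begin{lemma}\label{lem:balanced}
The two sides of a special block have the same size.
\end{lemma}

\begin{proof}
Let $c$ be the color of the block and $X$ a side with at most one heavy vertex, say the $\alpha$-side. Let $Y$ be the other side. If $|Y|<|X|$, then Lemma~\ref{lem:partner} settles at least $2|X|-1>2|Y|$ vertices at cost $|Y|$, contrary to~\eqref{eq:half}.

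Suppose that $|Y|>|X|$. We settle $|X|-1$ light vertices of $X$ in turn. Let $x$ be the next one and $z$ its partner. In the current instance, all neighbors of $z$ in $X$ have color $c$ in $\alpha$, so
\[
|\alpha(N(z))\cup\beta(N(z)\cap X)|\le d(z)+1 .
\]
Push the $\alpha$-slot of $z$ to a color outside this set, which contains both $c$ and $\alpha(z)=\beta(x)$. Then settle $x$ on $\beta(x)$. The push creates no conflict with a $\beta$-slot of $X\cup Y$, so the process can continue.

Finally, push the $\alpha$-slot of the last vertex of $X$ and settle $Y$ on $c$. This clean reduction has cost $|X|$ and settles $|X|-1+|Y|\ge2|X|$ vertices, contrary to~\eqref{eq:half}.
\end{proof}

\begin{lemma}\label{lem:special}
There is no special block.
\end{lemma}

\begin{proof}
Suppose that there is one. Let $c$ be its color, $X$ a side with at most one heavy vertex, and $Y$ the other side. Put $m=|X|=|Y|\ge2$. Take distinct $y,y'\in Y$ and let $O=N(y)\cap N(y')$, so that $X\subseteq O$. Let $K$ and $K'$ be the components of $G-O$ containing $y$ and $y'$.

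These components are distinct, since a shortest path from $y$ to $y'$ in $G-O$ would have at least four vertices. They are also complete to $O$. Indeed, if $o\in O$ had a non-neighbor in $K$, then $K$ would have an edge $uu'$ with only $u'$ adjacent to $o$, and $uu'oy'$ would be an induced path.

Make all the above choices so as to minimize $|K\cup K'|$. Then no special block lies inside $K$: any two vertices of such a block have all of $O$ as common neighbors, so the two components that they define lie inside $K$. The same holds for $K'$.

Say that $X$ is the $\alpha$-side, and let $Z$ be the set of partners of $m-1$ light vertices of $X$. By Lemma~\ref{lem:partner}, pushing the $\beta$-slots of $Y$ lets us settle the $2m-1$ vertices of $X\cup Z$ on their colors in $\alpha$. If $y$ or $y'$ had a free color, we could use its push to settle it as well, contrary to~\eqref{eq:half}. So neither has a free color.

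\smallskip
\noindent
\textit{A common critical slot.} Let $U=N(y)\setminus O\subseteq K$. Let $F$ be the set of colors that appear on a slot of $U$ and on at most one slot of $O$. We claim that $|F|\le|U|$. For each color of $F$, take a slot of $U$ with this color and consider its block $D$. By Lemma~\ref{lem:count}, it suffices to show that $D$ is not special and has a side in $U$. This is clear if $D$ is thin.

Let $D$ be thick. If $D$ does not lie inside $K$, it contains adjacent vertices $u\in K$ and $o\in O$. The side of $o$ is contained in $N(u)\subseteq K\cup O$, and it misses $K$ because it is independent. So the color of $D$ appears twice on $O$, a contradiction. Thus $D$ lies inside $K$ and is not special. By Lemma~\ref{lem:block}, it has a side in $N(y)\cap K=U$. This proves the claim.

Let $\Lambda$ be the set of colors that appear on exactly one slot of $O$ and on no slot of $X$. At most $m+1$ colors appear on $X$. Hence the number of colors that appear on $O$ and are not in $\Lambda$ is at most
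\[
m+1+\frac{2(|O|-m)-|\Lambda|}2=|O|+1-\frac{|\Lambda|}2 .
\]
The set $L(y)\setminus F$ has at least $|O|+2$ colors, and all of them appear on $O$ because none is free. So it contains more than half of $\Lambda$. A color of $\Lambda\setminus F$ does not appear on $U$, so $y$ sees it only once. The same applies to $y'$. Therefore some slot $s$ of a vertex $o\in O\setminus X$ is critical for both $y$ and $y'$.

\smallskip
\noindent
\textit{The reduction.} Let $e$ be the color of $s$. By Lemma~\ref{lem:block}, the block of $s$ is thin, and the partner $r$ of $o$ is adjacent to neither $y$ nor $y'$. In particular $r\notin X$. Since partners are unique, neither $o$ nor $r$ lies in $Z$. Note also that $o\notin Y$.

We can push $s$ without creating a conflict with an $\alpha$-slot of $X\cup Z$. This is automatic if $s$ is an $\alpha$-slot, so let $s$ be a $\beta$-slot. It cannot receive $c$, because $o$ is adjacent to $y$. If $o$ is complete to $X$, then $s$ cannot receive a color of $\alpha(Z)\subseteq\beta(X)$ either. Otherwise $o$ is complete to $Y$, so $|\beta(N[o])|\le d(o)+2-m$. This leaves at least $m>|Z|$ possible colors, and we take one outside $\alpha(Z)$.

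After this push, settle $r$, $y$ and $y'$ on $e$. No push is needed for $r$, and $e$ is free for the others. Then push the at most $m-2$ remaining $\beta$-slots of $Y$, and settle $X\cup Z$ as in Lemma~\ref{lem:partner}. The reduction is clean. If $r\notin\{y,y'\}$, it settles $2m+2$ vertices at cost at most $m+1$. If $r\in\{y,y'\}$, it settles $2m+1$ vertices at cost at most $m$. Both cases contradict~\eqref{eq:half}.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:co}. Every block seen by a vertex $v$ has a side in $N(v)$. By Lemmas~\ref{lem:count} and~\ref{lem:special}, $v$ sees at most $d(v)$ colors, so it has a free color. Take any block, with sides $X,Y$ such that $|X|\le|Y|$. As $X$ is independent, we can settle each of its vertices on a free color, and then settle $Y$ on the color of the block. This clean reduction settles at least $2|X|$ vertices at cost at most $|X|$, contrary to~\eqref{eq:half}. \qed

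\subsection{The exact diameter for $k$-colorings}

As in~\cite{CCC}, the lower bound comes from exchanging colors along a maximum matching. The point is to do so with few colors.

\begin{lemma}\label{lem:lower}
Let $G$ be a cograph with a perfect matching and let $k\ge\Delta(G)+2$. Then $G$ has a perfect matching $M$ and $k$-colorings $\alpha,\beta$ with $\alpha(u)=\beta(v)$ and $\alpha(v)=\beta(u)$ for all $uv\in M$.
\end{lemma}

\begin{proof}
We use induction on $n=n(G)$, and we may assume that $G$ is connected. If $n\le k$, give all vertices distinct colors. Otherwise $\Delta(G)\le n-3$. The components $V_1,V_2,\dots$ of the complement of $G$ then have sizes $n_1\ge n_2\ge\dots\ge3$. There are at least two of them, and each $G[V_i]$ is disconnected. Fix non-adjacent $y,y'\in V_2$. We find non-adjacent $x,x'\in V_1$ such that $G'=G-\{x,x',y,y'\}$ has a perfect matching.

If $n_1\le n/2$, any choice works. For $i\ge3$, the even number $n-2n_i$ is at least $n_i\ge3$, hence at least $4$. So every $V_i$ contains at most half of the vertices of $G'$, and the edges between distinct sets $V_i$ contain a perfect matching of $G'$.

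If $n_1>n/2$, then $G[V_1]$ has a matching $M_1$ of size $n_1-n/2$. It misses a set $W\subseteq V_1$ of size $n-n_1\ge3$. We may assume that $W$ is not a clique. Otherwise, some component of $G[V_1]$ is disjoint from $W$, and we replace an edge of $M_1$ in this component by an edge inside $W$. Choose non-adjacent $x,x'\in W$. Then $M_1$ extends to a perfect matching of $G'$, by matching $W\setminus\{x,x'\}$ with $V(G')\setminus V_1$.

Each vertex of $G'$ is complete to $\{x,x'\}$ or to $\{y,y'\}$, so induction applies to $G'$ with $k-2$ colors. Add $xy$ and $x'y'$ to the matching, and exchange the two remaining colors between $\{x,x'\}$ and $\{y,y'\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:co}]
The upper bound is Theorem~\ref{thm:co}. Apply Lemma~\ref{lem:lower} to the subgraph induced by the vertices of a maximum matching. Extend $\alpha$ and $\beta$ greedily to $G$ so that they differ on every vertex, which is possible as $k\ge\Delta(G)+2$. Every vertex must be recolored, and on each edge of $M$ the endpoint that is recolored first must be recolored again. So $\dist(\alpha,\beta)\ge n(G)+\mu(G)$.
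\end{proof}

\section{Bipartite graphs}\label{sec:bip}

\bipartite*

Let $g(t)=\max\{t,\lfloor3t/2\rfloor-1\}$, which equals $\lfloor3t/2\rfloor-1$ for $t\ge2$. We prove that an instance on a triangle-free graph with a vertex cover of size $t$ has excess at most $g(t)$.

Take a counter-example $I=(G,L,\alpha,\beta)$ with the fewest vertices, with a vertex cover $A$ of size $t$. The set $B=V(G)\setminus A$ is independent. By~\eqref{eq:red}, a reduction that settles a non-empty set containing $j$ vertices of $A$ costs more than $g(t)-g(t-j)$. We have
\begin{equation}\label{eq:g}
g(t)-g(t-j)\ge j,\qquad g(t)-g(t-2)=3\ \text{ if } t\ge4,\qquad g(t)-g(t-4)=6\ \text{ if } t\ge6 .
\end{equation}
Consequently, every slot has positive degree, and no vertex of $A$ has a free color. Moreover, every slot of $A$ has degree at least $2$, as otherwise one push would let us settle its vertex.

\subsection{Counting critical slots}

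A color is \emph{foreign} to $v$ if it differs from $\alpha(v)$ and $\beta(v)$. For $v\in A$, let $\delta(v)\ge4$ be the sum of the degrees of its two slots. The slots that are critical for $v$ have foreign colors.

\begin{lemma}\label{lem:crit}
At least $\delta(v)$ slots are critical for each $v\in A$. If exactly $\delta(v)$ are, then every foreign color seen by $v$ lies in $L(v)$ and is seen at most twice.
\end{lemma}

\begin{proof}
Let $h$ be the number of slots critical for $v$. The list $L(v)$ contains at least $d(v)$ foreign colors. Of these, $h$ are seen once and the others at least twice. Counting the slots seen by $v$ gives $2d(v)\ge\delta(v)+h+2(d(v)-h)$, and both statements follow.
\end{proof}

So each vertex of $A$ sees at least six colors. Every slot is in a conflict, so every color in use appears on a slot of $A$. Hence $t\ge3$.

If a slot of $w\in B$ is in conflict with a slot of $v\in A$, we call the \emph{other} slot of $w$ a \emph{far slot} of $v$. The next lemma recovers, for arbitrary degrees, the structure found in~\cite{CvB1} when the vertices of $B$ have degree at most $2$.

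\begin{lemma}\label{lem:struct}
The following statements hold.
\begin{enumerate}[(a)]
\item There is no conflict inside $A$, and every slot of $B$ has degree $1$.
\item Every far slot of a vertex $v\in A$ is critical for $v$.
\item If $u\in A$ and $w\in B$ are adjacent but not in conflict, then $\alpha(w)$ and $\beta(w)$ lie in $L(u)$, and $u$ sees each of them exactly twice.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Assume first that $t\ge4$.} By~\eqref{eq:g}, we cannot settle two vertices of $A$ at cost $3$ or less.

No slot is critical for two vertices of $A$. These would be non-adjacent, as $G$ is triangle-free, so we could push the slot and settle both of them on its old color.

No slot $s$ of a vertex $u\in A$ is critical for a vertex $v\in A$. Otherwise, among the at least four slots critical for $u$, take one that does not belong to $v$. Push it and settle $u$ on its old color, which is foreign to $u$. Since $G$ is triangle-free, $v$ does not see the pushed slot. So the color of $s$ is now free for $v$, and we settle $v$, at total cost $3$.

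By Lemma~\ref{lem:crit}, these two facts give $\sum_{v\in A}\delta(v)\le2|B|$. The reverse inequality holds because each slot of $B$ is in conflict with a slot of $A$. So there is equality throughout. This proves~(a). It also shows that every slot of $B$ is critical for exactly one vertex of $A$, and that the equality case of Lemma~\ref{lem:crit} holds for every $v\in A$.

To prove~(b), let $v\in A$. Its $\delta(v)\ge4$ far slots do not all have the same color. Indeed, a foreign color is seen at most twice, and for $c\in\{\alpha(v),\beta(v)\}$, a conflict over $c$ gives a far slot whose color is not $c$. Suppose that some far slot of $v$ is not critical for $v$. Choose a slot $s$ critical for $v$, far if possible. Push $s$ and settle $v$ on its old color, at cost $2$.
\begin{itemize}
\item If $s$ is far, settle its vertex on the color of its other slot, which has lost its only conflict. Let $f$ be a far slot of $v$ that was not critical for $v$.
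\item Otherwise no far slot of $v$ was critical for $v$. Let $f$ be one whose color differs from the new color of $s$.
\end{itemize}
In both cases, $f$ was critical for some $u\in A\setminus\{v\}$. Let $w\in B$ be the vertex of $f$. It is not the vertex of $s$, because its other slot was in conflict with $v$. That slot now has degree $0$, and we settle $w$ on its color. Now the color of $f$ is free for $u$. Indeed, $u$ is not adjacent to $v$, no remaining slot has received this color, and the settled vertices of $B$ were settled on the original colors of slots other than $f$. So $u$ and $v$ can be settled at total cost $3$, a contradiction.

In~(c), each slot of $w$ is a far slot of a vertex other than $u$. By~(b) it is critical for that vertex, hence not for $u$. Its color is foreign to $u$, so Lemma~\ref{lem:crit} gives~(c).

\smallskip
\textit{Assume now that $t=3$.} The six slots of $A$ have distinct colors, which gives~(a). By Lemma~\ref{lem:crit}, each $v\in A$ has all six colors in its list, sees each of the four foreign ones exactly once, and satisfies $\delta(v)=4$. Thus $d(v)=4$. It suffices to show that $v$ is in conflict with each of its neighbors. Then~(c) is vacuous, and $v$ has just one conflict with each neighbor, so its far slots have foreign colors and~(b) holds. Recall that by~\eqref{eq:g} we cannot settle two vertices of $A$ at cost $2$.

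Suppose that $u,v\in A$ are adjacent. Push the $\alpha$-slot of $u$ to $\beta(v)$. Its old color becomes free for $v$, so we settle $v$ on it, and then settle $u$ on its new color. The cost is $2$. Hence $A$ is independent.

Suppose that $v\in A$ is not in conflict with its neighbor $z\in B$. Let $u\in A\setminus\{v\}$ satisfy $\beta(u)=\alpha(z)$. The vertex $u$ sees $\alpha(v)$ on some $w\in B$, and that slot must be in conflict with $v$. So $w$ is adjacent to $v$, $\beta(w)=\alpha(v)$ and $w\ne z$. As $v$ sees $\beta(u)$ only once, we have $\alpha(w)\ne\beta(u)$, and the $\alpha$-slot of $w$ is critical for $u$. Push the $\alpha$-slot of $v$ to $\beta(z)$. We can now settle, in this order, $w$ on $\beta(w)$, $u$ on the free color $\alpha(w)$, $z$ on $\alpha(z)$, and $v$ on $\beta(z)$. The cost is again $2$, a contradiction.
\end{proof}

\subsection{The last reduction}

By Lemma~\ref{lem:struct}, each vertex of $B$ has exactly two conflicts. They are with distinct vertices of $A$, since far slots have foreign colors. This has the following consequence.

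\begin{lemma}\label{lem:end}
If a reduction of cost $\kappa$ settles every vertex that it pushes, and all but one vertex of $A$, then $\ex(I)\le\kappa$.
\end{lemma}

\begin{proof}
Each remaining vertex of $B$ has a slot of degree $0$. Settle all of them, and then the last vertex of $A$, at no cost.
\end{proof}

Fix $w\in B$, and put $a=\alpha(w)$ and $b=\beta(w)$. Let $p,q\in A$ be its neighbors with $\beta(p)=a$ and $\alpha(q)=b$. The $\alpha$-slot of $w$ is critical for $q$, and its $\beta$-slot is critical for $p$.

The vertex $w$ has at least $d(w)$ foreign colors in its list, and it sees only $2d(w)-2$ slots with foreign colors. So it sees some foreign color $c\in L(w)$ at most once. By the symmetry between $\alpha$ and $\beta$, assume that $c\notin\alpha(N(w))$. Then the $\alpha$-slot of $w$ can be pushed to $c$.

\smallskip
\noindent
\textit{Case 1: no neighbor of $w$ other than $q$ has color $c$ in $\beta$.} We use the move that~\cite{CvB1} applies to a vertex of degree $2$. Push the $\alpha$-slot of $w$ to $c$. Then settle $q$ on the free color $a$, $w$ on $c$, and $p$ on the free color $b$. The cost is $3$. If $t\ge4$, this contradicts~\eqref{eq:g}. If $t=3$, Lemma~\ref{lem:end} gives the contradiction $\ex(I)\le3=g(3)$.

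\smallskip
\noindent
\textit{Case 2: a neighbor $u\ne q$ of $w$ has $\beta(u)=c$.} Then $u\ne p$, so $u$ is not in conflict with $w$. By Lemma~\ref{lem:struct}(c), we have $a\in L(u)$, and $u$ sees exactly one slot $s$ of color $a$ besides the $\alpha$-slot of $w$.

If $s$ belongs to a vertex of $A$, call this vertex $v$. It is not adjacent to $w$, as $G$ is triangle-free. Otherwise, $s$ is a far slot of some $v\in A$. Then $s$ is critical for $v$, so again $v$ is not adjacent to $w$. In both cases $p,q,u,v$ are distinct, and $t\ge4$.

The vertex $v$ has at least four far slots. They are critical for $v$, so they have distinct colors. Take one whose color is neither $a$ nor $b$, push it, and settle $v$ on its old color. Then settle each vertex that was in conflict with $v$ on the color of that conflict. This costs $2$. It removes $s$ and the pushed slot, and it does not affect $w$ or its list.

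Neither $v$ nor the vertex of $s$ was settled on $a$, the vertex $v$ was not settled on $b$, and every other settled vertex kept one of its original colors. It follows that the $\alpha$-slot of $w$ is now critical for both $u$ and $q$, and that its $\beta$-slot is still critical for $p$.

Push the $\alpha$-slot of $w$ to $c$. Settle the non-adjacent vertices $u$ and $q$ on $a$, and then $w$ on $c$. So far we have settled three vertices of $A$ at cost $5$. If $t=4$, Lemma~\ref{lem:end} gives the contradiction $\ex(I)\le5=g(4)$. Otherwise, also settle $p$ on the free color $b$, so that four vertices of $A$ are settled at cost $6$. If $t=5$, Lemma~\ref{lem:end} gives the contradiction $\ex(I)\le6=g(5)$. If $t\ge6$, we contradict~\eqref{eq:g}.

This proves the bound for triangle-free graphs, and the bound for bipartite graphs follows from K\H{o}nig's theorem.

\subsection{Equality}

Let $t\ge2$. We take the graph and colorings of Cames van Batenburg~\cite{CvB1}. The vertices are $x_1,\dots,x_t$ and $y_{ij}$ for $i\ne j$, where $y_{ij}$ is adjacent exactly to $x_i$ and $x_j$. This graph is bipartite. Its matching number is $t$, since the $x_i$ form a vertex cover and the edges $x_iy_{i,i+1}$, with indices modulo $t$, form a matching. There are $2t$ colors $a_1,b_1,\dots,a_t,b_t$, and
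\[
\alpha(x_i)=a_i,\qquad\beta(x_i)=b_i,\qquad\alpha(y_{ij})=b_i,\qquad\beta(y_{ij})=a_j .
\]
We give each $x_i$ all the colors, but we set $L(y_{ij})=\{a_i,b_i,a_j,b_j\}$. Then $|L(v)|=d(v)+2$ for all $v$.

Consider a recoloring sequence from $\alpha$ to $\beta$. Every vertex is recolored; call a step \emph{extra} if it is not the first one at its vertex. Let $t_1$, $t_2$ and $t_3$ count the vertices $x_i$ that are recolored once, twice, and at least three times. We follow the count of~\cite{CvB1}, in which the short lists double the contribution of the second item below.
\begin{itemize}
\item Suppose that $x_i$ is recolored exactly twice. If its intermediate color is $b_j$, then $y_{ji}$ has neither color $b_j$ nor color $a_i$ during the first step at $x_i$. If it is $a_j$, then $y_{ij}$ has neither color $b_i$ nor color $a_j$ during the second step. Either way, there is an extra step at a neighbor of $x_i$. This gives at least $t_2/2$ extra steps.
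\item Suppose that $x_i$ and $x_j$ are recolored once each, in this order. Then $y_{ij}$ must have color $b_j$ when $x_i$ is recolored, and color $a_i$ when $x_j$ is. So it takes four colors and has at least two extra steps. This gives at least $2\binom{t_1}2$ extra steps, on vertices not counted in the first item.
\end{itemize}
Adding the extra steps at the vertices $x_i$, the total is at least
\[
t_2+2t_3+\frac{t_2}2+t_1(t_1-1)\ \ge\ \frac{3t-3}2+(t_1-1)\Bigl(t_1-\frac32\Bigr)\ \ge\ \frac{3t-3}2 .
\]
Since $\lceil(3t-3)/2\rceil=\lfloor3t/2\rfloor-1$, this completes the proof of Theorem~\ref{thm:bip}. \qed

\end{document}
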